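\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the anisotropic Harnack inequality]{A short proof of the Harnack inequality for anisotropic fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the intrinsic Harnack inequality of Byun and Kim for degenerate anisotropic fully nonlinear equations, in their full range of exponents and with the lower order terms. The main step is to add up the area formula over finitely many dyadic openings of a sliding paraboloid. At a fixed point the sum of $N$ such Jacobians is at most $N+C$, so the contact points fill almost as much volume as the vertices. As a result, the proof needs no covering lemma, no $L^\epsilon$ estimate and no iteration.
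\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns nonnegative viscosity solutions of the extremal inequalities
\begin{align}\label{PDE}
\begin{cases}
\M^-_{\lambda,\Lambda}\left(\big[|D_iu|^{\frac{p_i-2}{2}}\big]D^2u\,\big[|D_iu|^{\frac{p_i-2}{2}}\big]\right)-\mu\sum_i|D_iu|^{p_i-1}\le c_0,\\[4pt]
\M^+_{\lambda,\Lambda}\left(\big[|D_iu|^{\frac{p_i-2}{2}}\big]D^2u\,\big[|D_iu|^{\frac{p_i-2}{2}}\big]\right)+\mu\sum_i|D_iu|^{p_i-1}\ge -c_0
\end{cases}
\quad\text{in }\Omega\subset\R^n.
\end{align}
Here $2\le p_1\le\dots\le p_n$, $0<\lambda\le\Lambda$ and $\mu,c_0\ge0$. We write $\M^\pm_{\lambda,\Lambda}$ for the Pucci operators and $[z_i]$ for $\operatorname{diag}(z_1,\dots,z_n)$. The model case is the anisotropic $(p_i)$-Laplace equation
\begin{align}\label{model}
\sum_i|D_iu|^{p_i-2}D_{ii}u=0,
\end{align}
and \eqref{PDE} also covers its nondivergence form variants with rough coefficients. For $p_1=\dots=p_n=2$ it is the uniformly elliptic class treated by the Krylov--Safonov theory \cite{KS,CC}.

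Two difficulties separate \eqref{PDE} from that theory. Ellipticity may be lost as soon as a single partial derivative vanishes, and a multiple of a solution need not be a solution. In the variational setting, regularity can fail when the exponents are far apart \cite{Gia,Mar}. The range in which weak solutions are locally bounded was found in \cite{BMS,FS}, and bounded weak solutions of \eqref{model} are locally Lipschitz \cite{BB}. For rough coefficients in divergence form, H\"older continuity was obtained under further restrictions on the exponents in \cite{LS,DGV16}. Ciani, Mosconi and Vespri \cite{CMV} proved a Harnack inequality for constant coefficients, in the range of exponents of the parabolic theory.

In nondivergence form, Byun and Kim treated equal exponents in \cite{BK25}. In \cite{BK} they proved the following theorem, building on the intrinsic scaling of \cite{DGV08} and on the work of Arya and Julin \cite{AJ}. It is stated in terms of the intrinsic cubes
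\[
K_r(h)=\{x:|x_i|<r^{\alpha_i}h^{\beta_i}\text{ for all }i\},\qquad \alpha_i=\frac1{p_i},\qquad \beta_i=-\frac{p_n-p_i}{p_i}.
\]
A constant is called \emph{universal} if it depends only on $n$, $(p_i)$, $\lambda$ and $\Lambda$.

\begin{thm}[{\cite[Theorem 1.1]{BK}}]\label{main}
Let $\bar p=\big(\frac1n\sum_i\frac1{p_i}\big)^{-1}$, and suppose that
\begin{align}\label{pcond}
p_n<\frac{\left(n-\frac\lambda\Lambda\right)\bar p}{n-\frac\lambda\Lambda\bar p}\qquad\text{or}\qquad\bar p\ge\frac\Lambda\lambda n.
\end{align}
There are universal constants $C_0,R_0>1$ and $\epsilon_1,\epsilon_2>0$ for which the following holds. Let $u\in C(\Omega)$ be a nonnegative viscosity solution of \eqref{PDE} with $u(0)>0$, and let $0<r\le1$.
\begin{enumerate}
\item If $K_{R_0r}(u(0))\subset\Omega$, $c_0\le\epsilon_1u(0)^{p_n-1}$ and $\mu\le\mu_1$, then
\[
\sup_{K_r(u(0))}u\le C_0u(0).
\]
\item If $K_{R_0r}(u(0)/C_0)\subset\Omega$, $c_0\le\epsilon_2u(0)^{p_n-1}$ and $\mu\le\mu_2$, then
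\[
\inf_{K_r(u(0)/C_0)}u\ge\frac{u(0)}{C_0}.
\]
\end{enumerate}
The constants $\mu_1,\mu_2>0$ depend only on $u(0)$, $n$, $(p_i)$, $\lambda$ and $\Lambda$.
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{main}. We use three standard results without proof: the area formula, Alexandrov's theorem, and the comparison principle for operators that do not depend on $x$.

\subsection{Discussion of the exponent condition}
We use \eqref{pcond} in the equivalent form
\begin{align}\label{pcond2}
\sum_i\frac{p_n-p_i}{p_i(p_n-1)}<\frac\lambda\Lambda.
\end{align}
Indeed, with $\theta=\lambda/\Lambda$, inequality \eqref{pcond2} says that $p_n(n-\theta\bar p)<(n-\theta)\bar p$. If $\theta\bar p<n$, this is the first alternative in \eqref{pcond}. If $\theta\bar p\ge n$, it holds automatically, because $p_n\ge\bar p>1$. For $\lambda=\Lambda$ the condition is sharp by \cite[Theorem 1.2]{BK}. We do not revisit those counterexamples.

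\subsection{Outline of the proof}
The only earlier proof that we know is the one in \cite{BK}. It first shows that a sublevel set of a supersolution occupies a small fraction of a cube, by applying the area formula on coordinate slices of every dimension. A barrier gives a doubling property, which is then iterated. A Vitali covering by increasingly flat cubes turns these facts into an $L^\epsilon$ estimate, and a further iteration gives the theorem. Our proof has three steps.

First, one application of the comparison principle shows that a paraboloid of opening $t$, slid from below, meets a normalized supersolution before its vertex reaches the height $At^\gamma$, where $\gamma<1/(p_n-1)$ (Lemma \ref{growth}). For large $t$, the contact point is therefore close to the vertex.

The second step is the main simplification. For each opening $t$, the area formula bounds the measure of the vertices by the integral of a Jacobian $J_t$ over the contact points. Usually one estimates $J_t\le C$, and the loss of this constant has to be repaired by a covering or an induction. However, if $\tau$ is the smallest opening for which a given point is a contact point, then $J_t\le1+C\tau/t$ at that point for all $t\ge\tau$. Hence the average of $J_t$ over $N$ dyadic openings is at most $1+C/N$. This shows directly that a sublevel set fills more than half of the cube (Lemma \ref{measure}).

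Finally, we apply the last statement twice near a point where $u$ is large, once to $u$ and once to a constant minus $u$. The two resulting sets must meet, and this bounds $u$ (Lemma \ref{harnack}).

Several ideas are taken from earlier work. Sliding paraboloids go back to Cabr\'e \cite{Cab} and Savin \cite{Sav}, and their anisotropic version is from \cite{BK25,BK}. The barrier in the first step, including the choice of its coefficients, is a truncation of the max-type barrier of \cite{BK}. We only verify it differently, by differentiating along a dilation. The closest precedent for the second step is Mooney's covering-free proof of the uniformly elliptic weak Harnack inequality \cite{Moo}, extended to parabolic equations in \cite{Sen}. Mooney also uses dyadic openings and keeps contact points near vertices by a barrier. He then argues by induction on the envelopes of the paraboloids, which we do not need. The area formula is integrated over the openings of paraboloids, for a different purpose, in the recent preprint \cite{Gap} on harmonic measure. The last step is the classical weighted maximum argument of Krylov--Safonov theory (see for instance \cite{IS}), with the two functions compared at one intrinsic level as in \cite[Lemma 7.1]{BK}.

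Section \ref{sec2} collects notation and elementary facts. The three steps are carried out in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

\section{Notation and preliminaries}\label{sec2}

Let $Q_R=(-R,R)^n$, and let $S(n)$ be the set of real symmetric $n\times n$ matrices. The letter $C$ denotes universal constants. For $X\in S(n)$, $\M^-(X)=\M^-_{\lambda,\Lambda}(X)$ is the minimum of $\tr(YX)$ over $\lambda I\le Y\le\Lambda I$, and $\M^+(X)=-\M^-(-X)$. In particular,
\begin{align}\label{pucci}
\M^-(P-P')\ge\lambda\tr P-\Lambda\tr P'\qquad\text{whenever }P,P'\ge0.
\end{align}
For $\xi\in\R^n$ and $X\in S(n)$, with the convention $|\xi_i|^0=1$, put
\[
G(\xi)=\big[|\xi_i|^{\frac{p_i-2}2}\big],\qquad B(\xi,X)=G(\xi)XG(\xi),\qquad F_\mu(\xi,X)=\M^-(B(\xi,X))-\mu\sum_i|\xi_i|^{p_i-1}.
\]
The function $F_\mu$ is continuous, nondecreasing in $X$ and nonincreasing in $\mu$.

\begin{defn}
For a continuous function $u$, we write $F_\mu[u]\le c$ if $F_\mu(D\psi(x),D^2\psi(x))\le c$ whenever a $C^2$ function $\psi$ touches $u$ locally from below at $x$. The inequality $F_\mu[u]\ge c$ is defined in the same way, with $\psi$ touching from above. Thus \eqref{PDE} means that $F_\mu[u]\le c_0$ and $F_\mu[-u]\le c_0$.
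\end{defn}

\begin{rmk}[Scaling]\label{scal}
Let $h,\omega,\ell_1,\dots,\ell_n>0$ satisfy $\ell_i^{p_i}=\omega h^{p_i-1}$ for all $i$, and let $v(x)=u(x_0+[\ell_i]x)/h$. For smooth $u$ we have, at corresponding points,
\[
B(Dv,D^2v)=\omega B(Du,D^2u),\qquad \ell_i|D_iv|^{p_i-1}=\omega|D_iu|^{p_i-1}.
\]
Applied to test functions, this shows that $F_\mu[u]\le c$ implies $F_{\mu'}[v]\le\omega c$ for every $\mu'\ge\mu\max_i\ell_i$.
\end{rmk}

\begin{lem}[Comparison principle]\label{comp}
Let $O$ be open and bounded, and let $u,v\in C(\overline O)$ satisfy $F_\mu[u]\le c_1<c_2\le F_\mu[v]$ in $O$. If $v\le u$ on $\partial O$, then $v\le u$ in $O$.
\end{lem}

\begin{proof}
Since $u$ and $v$ are bounded, for small $\eta>0$ they are respectively a supersolution and a subsolution of $\eta w-F_\mu(Dw,D^2w)+\frac12(c_1+c_2)=0$. This operator is continuous, degenerate elliptic, independent of $x$ and uniformly increasing in $w$. Such operators satisfy the comparison principle \cite[Theorem 3.3]{CIL}.
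\end{proof}

We use the area formula in the form $|m(E)|\le\int_E|\det Dm|$, for $m\in C^1(\R^n;\R^n)$ and Borel sets $E$. Alexandrov's theorem states that a concave function on $\R^n$ has a second order Taylor expansion at almost every point. Both can be found in \cite{EG}. The following standard regularization (compare the appendix of \cite{CIL}) allows us to apply the area formula to $C^1$ maps only.

\begin{lem}\label{approx}
Let $R>1$, and let $u\in C(\overline{Q_R})$ be nonnegative with $F_\mu[u]\le c$ in $Q_R$. There are a number $L$ and nonnegative functions $v_j\in C^\infty(\R^n)$ such that
\begin{enumerate}
\item $|v_j-u|\le1$ in $Q_R$ and $D^2v_j\le LI$ in $\R^n$, for every $j$;
\item for almost every $x\in Q_1$, the pairs $(Dv_j(x),D^2v_j(x))$ converge to a pair $(\xi(x),X(x))$ with $F_\mu(\xi(x),X(x))\le c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v(x)=\min_{z\in\overline{Q_R}}\{u(z)+\frac L2|x-z|^2\}$. Then $v\ge0$ and $v-\frac L2|x|^2$ is concave on $\R^n$. Fix $L$ so large that $|v-u|\le\frac12$ in $Q_R$ and that the minimizers $z$ lie in $Q_R$ when $x\in Q_1$. If $\psi$ touches $v$ from below at $x\in Q_1$, then $\psi(\cdot+x-z)$ touches $u$ from below at $z$, up to a constant. Hence $F_\mu[v]\le c$ in $Q_1$.

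Let $v_j$ be the standard mollification of $v$ at scale $1/j$. After discarding finitely many $j$, we have (1). Let $x\in Q_1$ be a point where $v$ has a second order expansion, with gradient $\xi$ and Hessian $X$. Testing with the Taylor polynomial minus $\eta|\cdot-x|^2$ and letting $\eta\to0$ gives $F_\mu(\xi,X)\le c$. The Taylor remainder is $o(j^{-2})$ within distance $1/j$ of $x$, so the first and second derivatives of its mollification at $x$ tend to zero. This proves (2).
\end{proof}

We now define the paraboloids. By \eqref{pcond2}, we can fix a universal $\gamma\in(0,\frac1{p_n-1})$ so close to $\frac1{p_n-1}$ that
\begin{align}\label{sigma}
\kappa:=\lambda-\Lambda\sum_i\sigma_i>0,\qquad\text{where}\quad\sigma_i:=\frac{1-\gamma(p_i-1)}{p_i}.
\end{align}
Let $\Sigma=[\sigma_i]$. From the definition of $\sigma_i$,
\begin{align}\label{sigmaid}
\sigma_1\ge\dots\ge\sigma_n>0,\qquad(p_i-1)\sigma_i<1,\qquad(p_i-1)(\sigma_i+\gamma)=1-\sigma_i.
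\end{align}
The paraboloid of opening $t\ge0$ is the $C^1$ function
\[
\varphi_t(x)=\sum_i\big(a_it|x_i|^{p_i}\big)^{\frac1{p_i-1}},\qquad a_i=\frac{(p_i-1)^{p_i}}{p_i^{p_i-1}}\,\sigma_i.
\]
It satisfies
\begin{align}
|D_i\varphi_t(x)|^{p_i-2}D_i\varphi_t(x)&=(p_i-1)t\sigma_ix_i,\label{grad}\\
\varphi_{e^st}(e^{-s\Sigma}x)&=e^{\gamma s}\varphi_t(x)\qquad\text{for }s\in\R.\label{hom}
\end{align}
The next lemma is the only place where we have to deal with the fact that $\varphi_t$ may fail to be $C^2$.

\begin{lem}\label{contact}
Let $t>0$ and $\psi\in C^2$, and suppose that $\psi+\varphi_t(\cdot-y)$ has a local minimum at $x$. Then $\xi=D\psi(x)$ and $X=D^2\psi(x)$ satisfy
\begin{align}\label{contacteq}
y_i=x_i+\frac{|\xi_i|^{p_i-2}\xi_i}{(p_i-1)t\sigma_i},\qquad\sum_i|\xi_i|^{p_i-1}\le t\sum_i|x_i-y_i|,\qquad B(\xi,X)+t\Sigma\ge0.
\end{align}
\end{lem}

\begin{proof}
The first two statements follow from $\xi=-D\varphi_t(x-y)$, \eqref{grad} and \eqref{sigmaid}. If $p_i>2$ and $x_i=y_i$, then $\xi_i=0$, so the $i$-th row and column of $B(\xi,X)$ vanish. In the remaining variables, $\varphi_t(\cdot-y)$ is $C^2$ near $x$ with diagonal Hessian, and differentiating \eqref{grad} gives $|\xi_i|^{p_i-2}D_{ii}\varphi_t(x-y)=t\sigma_i$. The second derivative test in these variables shows that the corresponding block of $B(\xi,X)+t\Sigma$ is nonnegative.
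\end{proof}

\section{A barrier function}\label{sec3}

In this section we bound the height at which a paraboloid touches a supersolution. Set
\[
A=3+\max_{\overline{Q_3}}\varphi_1,\qquad a=\min_ia_i,\qquad
\ell_i(t)=\left(\frac{(At^\gamma)^{p_i-1}}{at}\right)^{1/p_i}=\left(\frac{A^{p_i-1}}{a}\right)^{1/p_i}t^{-\sigma_i}.
\]
Each $\ell_i(t)$ decreases to $0$ as $t\to\infty$, and for $t>0$,
\begin{align}\label{box}
\varphi_t(z)<At^\gamma\quad\Longrightarrow\quad|z_i|<\ell_i(t)\ \text{ for all }i.
\end{align}
For the rest of the paper, fix the universal constants
\[
t_0=A^{-1/\gamma}<1,\qquad R=3+\max_i\ell_i(t_0),\qquad\delta=\frac{\kappa t_0}{2nR}.
\]

\begin{defn}
The class $\cS$ consists of all nonnegative $u\in C(\overline{Q_R})$ such that $F_\delta[u]\le\delta$ in $Q_R$ and $\inf_{Q_1}u\le1$.
\end{defn}

\begin{lem}\label{growth}
Let $u\in\cS$, $y\in Q_2$ and $T\ge1$. Then there is $x\in Q_R$ with
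\[
u(x)+1+\varphi_T(x-y)<AT^\gamma.
\]
\end{lem}

\begin{proof}
Suppose instead that $u+1\ge AT^\gamma-\varphi_T(\cdot-y)$ on $\overline{Q_R}$. Define
\[
\Phi(x)=\max_{0\le t\le T}\{At^\gamma-\varphi_t(x-y)\},\qquad O=\{x\in\overline{Q_R}:u(x)+1<\Phi(x)\}.
\]
The function $\Phi$ is continuous. Taking $t=1$ shows that $\Phi\ge3$ in $Q_1$, so $O$ is not empty. Let $x\in O$, and let $t$ attain the maximum in $\Phi(x)$. Then $t\ne T$ by our assumption, and $At^\gamma>1+\varphi_t(x-y)$ because $u\ge0$. By \eqref{box}, it follows that
\begin{align}\label{interior}
t_0<t<T,\qquad|x_i-y_i|<\ell_i(t_0)\le R-3.
\end{align}
Thus $O$ is an open subset of $Q_{R-1}$, and $\Phi=u+1$ on $\partial O$. We will show that $F_\delta[\Phi]\ge2\delta$ in $O$. Lemma \ref{comp} then gives $\Phi\le u+1$ in $O$, which is a contradiction.

Let $\psi\in C^2$ touch $\Phi$ from above at $x\in O$, and let $t$ be as above. The function
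\begin{align}\label{joint}
(x',t')\longmapsto\psi(x')+\varphi_{t'}(x'-y)-A(t')^\gamma
\end{align}
has an interior local minimum at $(x,t)$. In particular $z:=x-y\ne0$, since otherwise increasing $t'$ would decrease it. Put
\[
\xi=D\psi(x),\qquad X=D^2\psi(x),\qquad P=B(\xi,X)+t\Sigma,\qquad w_i=\frac{|\xi_i|^{\frac{p_i-2}2}\xi_i}{p_i-1}.
\]
Lemma \ref{contact} gives $P\ge0$ and
\begin{align}\label{w}
t\Sigma z=-G(\xi)w,\qquad t\sigma_iz_i\xi_i=-(p_i-1)w_i^2.
\end{align}
Since $z\ne0$, we have $w\ne0$.

Restrict \eqref{joint} to the curve $s\mapsto(y+e^{-s\Sigma}z,e^st)$. By \eqref{hom}, the result is
\[
f(s)=\psi(y+e^{-s\Sigma}z)-e^{\gamma s}\Phi(x).
\]
As $f$ has a local minimum at $0$,
\[
0\le f''(0)-\gamma f'(0)=\langle X\Sigma z,\Sigma z\rangle+\sum_i(\sigma_i+\gamma)\sigma_iz_i\xi_i.
\]
Multiplying by $t^2$ and using \eqref{w} and \eqref{sigmaid}, we find
\[
0\le\langle B(\xi,X)w,w\rangle-t\sum_i(1-\sigma_i)w_i^2=\langle Pw,w\rangle-t|w|^2.
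\]
Since $P\ge0$ and $w\neq0$, this forces $\tr P\ge t$. By \eqref{pucci}, \eqref{contacteq} and \eqref{interior},
\[
F_\delta(\xi,X)\ge\lambda\tr P-\Lambda t\tr\Sigma-\delta nRt\ge(\kappa-\delta nR)t\ge\frac{\kappa t_0}2=nR\delta\ge2\delta.\qedhere
\]
\end{proof}

\section{Measure estimate}\label{sec4}

We next show that every $u\in\cS$ is universally bounded on more than half of $Q_1$. For $t\ge1$, consider the closed set
\[
\Gamma_t=\Big\{(\xi,X)\in\R^n\times S(n):\ B(\xi,X)+t\Sigma\ge0,\quad\sum_i|\xi_i|^{p_i-1}\le nt\Big\},
\]
and define
\[
J_t(\xi,X)=\frac{\det(B(\xi,X)+t\Sigma)}{\det(t\Sigma)}\quad\text{on }\Gamma_t,\qquad J_t=0\quad\text{outside }\Gamma_t.
\]
The function $J_t$ is nonnegative and upper semicontinuous. The following matrix inequality takes the place of the covering argument.

\begin{lem}\label{sum}
There is a universal $C_1$ with the following property. If $F_\delta(\xi,X)\le\delta$ and $\cT\subset\{1,2,4,8,\dots\}$ has $N$ elements, then
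\[
\sum_{t\in\cT}J_t(\xi,X)\le N+C_1.
\]
\end{lem}

\begin{proof}
Write $B=B(\xi,X)$. Let $\tau$ be the least element of $\cT$ with $(\xi,X)\in\Gamma_\tau$; if there is none, the sum is zero. By \eqref{pucci},
\[
\lambda\tr(B+\tau\Sigma)\le\M^-(B)+\Lambda\tau\tr\Sigma\le\delta+\delta n\tau+\Lambda\tau\tr\Sigma\le C\tau.
\]
Since $B+\tau\Sigma\ge0$, this implies $B\le C_2\tau\Sigma$ for a universal $C_2>0$. For $t\ge\tau$ we therefore have $0\le B+t\Sigma\le(1+C_2\tau/t)\,t\Sigma$, and so
\[
J_t(\xi,X)\le\left(1+C_2\frac\tau t\right)^n\le1+(1+C_2)^n\,\frac\tau t.
\]
The terms with $t<\tau$ vanish, and the sum of $\tau/t$ over the other $t\in\cT$ is at most $2$. The lemma follows with $C_1=2(1+C_2)^n$.
\end{proof}

\begin{lem}\label{measure}
There is a universal $M>1$ such that
\[
|\{u<M\}\cap Q_1|>\tfrac12|Q_1|\qquad\text{for every }u\in\cS.
\]
\end{lem}

\begin{proof}
Let $\rho=(3/4)^{1/n}$, and fix an integer $N>2C_1$. Choose a universal set $\cT\subset\{1,2,4,\dots\}$ with $N$ elements, all so large that $\ell_i(t)\le1-\rho$ for every $i$ and every $t\in\cT$. Put
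\[
M=1+\max_{t\in\cT}At^\gamma,\qquad E=\{u<M\}\cap Q_1.
\]
Let $v_j$, $L$, $\xi$ and $X$ be given by Lemma \ref{approx}.

Fix $t\in\cT$ and $j$. For $y\in Q_\rho$, the coercive function $v_j+\varphi_t(\cdot-y)$ attains its minimum over $\R^n$ at some point $x$. Since $v_j\le u+1$ in $Q_R$, Lemma \ref{growth} gives
\[
v_j(x)+\varphi_t(x-y)<At^\gamma.
\]
Both terms on the left are nonnegative. By \eqref{box} we have $|x_i-y_i|<1-\rho$, so $x\in Q_1$. Moreover $u(x)\le v_j(x)+1<M$, so $x\in E$. Lemma \ref{contact} shows that $(Dv_j(x),D^2v_j(x))\in\Gamma_t$ and that $y=m(x)$, where
\[
m_i(x)=x_i+\frac{|D_iv_j(x)|^{p_i-2}D_iv_j(x)}{(p_i-1)t\sigma_i}.
\]
Hence $Q_\rho\subset m(E')$, where $E'=\{x\in E:(Dv_j(x),D^2v_j(x))\in\Gamma_t\}$.

Because $p_i\ge2$, the map $m$ is $C^1$ on $\R^n$, with $Dm=I+(t\Sigma)^{-1}G(Dv_j)^2D^2v_j$. Diagonal matrices commute and $\det(I+YZ)=\det(I+ZY)$, so
\[
\det Dm=\det\big(I+(t\Sigma)^{-1}B(Dv_j,D^2v_j)\big)=J_t(Dv_j,D^2v_j)\ge0\qquad\text{on }E'.
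\]
The area formula now gives
\[
|Q_\rho|\le\int_EJ_t(Dv_j,D^2v_j)\,dx.
\]
The integrands are bounded uniformly in $j$. Indeed, on $E'$ the gradient $Dv_j$ is bounded in terms of $t$, and $0\le B(Dv_j,D^2v_j)+t\Sigma\le LG(Dv_j)^2+t\Sigma$. By the reverse Fatou lemma and the upper semicontinuity of $J_t$,
\[
|Q_\rho|\le\int_EJ_t(\xi(x),X(x))\,dx.
\]
We add these inequalities over $t\in\cT$. Lemma \ref{sum} yields $N|Q_\rho|\le(N+C_1)|E|$, and therefore $|E|>\frac23|Q_\rho|=\frac12|Q_1|$.
\end{proof}

\section{Harnack inequality}\label{sec5}

Both parts of Theorem \ref{main} are rescalings of the following statement.

\begin{lem}\label{harnack}
There is a universal $C_0>1$ such that $\sup_{Q_1}u<C_0$ whenever $u\in\cS$ and $F_\delta[-u]\le\delta$ in $Q_R$.
\end{lem}

\begin{proof}
Let $b=\gamma/\sigma_n$ and $d(x)=2-\max_i|x_i|$. Let $S$ be the maximum of $d^{\,b}u$ over $\overline{Q_2}$. Since $d\ge1$ in $Q_1$, it suffices to bound $S$ by a universal constant. We may assume that $S>0$, so that the maximum is attained at some $x_0\in Q_2$. With $M$ from Lemma \ref{measure}, define $h,t>0$ and the universal number $\eta\in(0,1)$ by
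\[
u(x_0)=2Mh,\qquad h=At^\gamma,\qquad(1-\eta)^{-b}=1+\frac1{2M}.
\]
Then
\[
d(x_0)\,t^{\sigma_n}=\left(\frac S{2MA}\right)^{1/b}.
\]
Recall that $d(x_0)\le2$, and that $\ell_i(t)\le Ct^{-\sigma_n}$ for $t\ge1$. Hence, if $S$ exceeds a suitable universal constant, then
\begin{align}\label{large}
t\ge\max\{1,1/a\},\qquad R\,\ell_i(t)\le\eta\,d(x_0)\quad\text{for all }i.
\end{align}
We show that \eqref{large} is impossible.

Assume \eqref{large}. On the box $x_0+[\ell_i(t)]\overline{Q_R}$ we have $d\ge(1-\eta)d(x_0)>0$. So this box lies in $Q_2$, and on it $u\le(1-\eta)^{-b}u(x_0)=(2M+1)h$. Consequently, the functions
\[
v(x)=\frac{u(x_0+[\ell_i(t)]x)}h,\qquad\tilde v=2M+1-v
\]
are continuous and nonnegative on $\overline{Q_R}$. We have $\ell_i(t)\le2/R<1$, and $\ell_i(t)^{p_i}=\omega h^{p_i-1}$ with $\omega=1/(at)\le1$. By Remark \ref{scal}, $F_\delta[v]\le\delta$ and $F_\delta[\tilde v]\le\delta$ in $Q_R$.

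Since $\tilde v(0)=1$, we have $\tilde v\in\cS$. Lemma \ref{growth}, applied to $u$ with $y=x_0$ and $T=t$, gives a point $\bar x$ with $u(\bar x)<h$ and $\varphi_t(\bar x-x_0)<At^\gamma$. By \eqref{box}, $\bar x\in x_0+[\ell_i(t)]Q_1$. Thus $\inf_{Q_1}v<1$, and $v\in\cS$ as well.

By Lemma \ref{measure}, each of the sets $\{v<M\}$ and $\{\tilde v<M\}$ fills more than half of $Q_1$. They therefore have a common point, which contradicts $v+\tilde v=2M+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $C_0$ from Lemma \ref{harnack}. Put $h_1=u(0)$ and $h_2=u(0)/C_0$, and define
\[
R_0=(R+1)^{p_n},\qquad\epsilon_1=\delta,\qquad\epsilon_2=\delta C_0^{1-p_n},\qquad\mu_k=\delta\min_ih_k^{-\beta_i}\quad(k=1,2).
\]
Under the hypotheses of part $(k)$, let $h=h_k$ and
\[
v(x)=\frac{u([r^{\alpha_i}h^{\beta_i}]x)}h.
\]
This change of variables maps $Q_1$ onto $K_r(h)$ and $\overline{Q_R}$ into $K_{R_0r}(h)\subset\Omega$. Remark \ref{scal} applies with $\omega=rh^{1-p_n}$, and the hypotheses give
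\begin{align}\label{small}
rh^{1-p_n}c_0\le\delta,\qquad\mu\max_ir^{\alpha_i}h^{\beta_i}\le\delta.
\end{align}
Hence $v\ge0$ and $F_\delta[\pm v]\le\delta$ in $Q_R$.

In part (1), $v(0)=1$. So $v\in\cS$, and Lemma \ref{harnack} gives $\sup_{Q_1}v<C_0$. In part (2), $v(0)=C_0$. So Lemma \ref{harnack} shows that $v\notin\cS$, which means that $\inf_{Q_1}v>1$. Written in terms of $u$, these are the two assertions.
\end{proof}

\begin{rmk}
The restriction $r\le1$ was used only to obtain \eqref{small}. The conclusions hold for every $r>0$ that satisfies \eqref{small} and $K_{R_0r}(h)\subset\Omega$.
\end{rmk}

\end{document}
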